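\documentclass[a4paper,10pt]{article}
\usepackage[DIV=13]{typearea}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
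\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Nuc}{\mathrm{Nuc}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}_{\mathrm{st}}}
\newcommand{\Prd}{\mathrm{Pr}^{\mathrm{dbl}}_{\mathrm{st}}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{Chromatic Purity via Swan Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

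\begin{document}
\maketitle

\begin{abstract}
We give a short proof of chromatic purity for the continuous $K$-theory of dualizable stable categories, including Jin's nuclear refinement. The proof does not assume the compactly generated case and uses no trace methods. Its main step concerns only $K_0$: among representations of $C_p^{n+2}$ in dualizable $T(n)$-local spectra, the trivial representation is rationally induced from proper subgroups. We first prove this for elementary abelian groups of very large rank, using one explicit manifold, and then lower the rank by computing the class of $BC_p$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Chromatic purity says that $T(n)$-local algebraic $K$-theory sees only the heights $n$ and $n-1$ of its input. It consists of two vanishing statements. Land--Mathew--Meier--Tamme showed that the heights above $n$ do not contribute, and Clausen--Mathew--Naumann--Noel showed the same for the heights below $n-1$.

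\begin{theorem*}[{\cite{LMMT24,CMNN24}}]
For $n\geq1$, the $K$-theory of a compactly generated stable category is $T(n)$-acyclic if the category is either $L_n^f$-acyclic or $L_{n-2}^f$-local.
\end{theorem*}

Jin \cite{Jin26} extended purity to dualizable stable categories and refined it by means of a categorical completion. Both results are deduced from the theorem above, which carries nearly all of their difficulty. The harder half is the second, the upper bound in the redshift conjecture. Its original proof is an induction on the height, run together with a descent theorem. That proof uses equivariant $K$-theory, the first half of the theorem, and topological cyclic homology. A second proof, by Ben-Moshe \cite{BM26a}, rests on the Quillen--Lichtenbaum theorem of Hahn--Wilson for $BP\langle n\rangle$ and on unpublished work of Burklund--Clausen--Levy.

The purpose of this paper is to prove Jin's two theorems without assuming either half, and by lighter means. We obtain the redshift bound from a relation in a Grothendieck group of representations of a finite group.

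\subsection*{Main results}
\addcontentsline{toc}{subsection}{Main results}

Write $M_n^{2,f}$ for the fiber of $L_n^f\bbS\to L_{n-2}^f\bbS$. The following is \cite[Theorem A]{Jin26}.

\begin{maintheorem}[Purity, Section \ref{sec:purity}]\label{thm:A}
For every dualizable stable category $\C$ and every $n\geq1$, the functors $\C\to L_n^f\C\leftarrow M_n^{2,f}\C$ give equivalences
\[
K^{\cont}_{T(n)}(\C)\xrightarrow{\simeq}K^{\cont}_{T(n)}(L_n^f\C)\xleftarrow{\simeq}K^{\cont}_{T(n)}(M_n^{2,f}\C).
\]
Hence $K^{\cont}_{T(n)}(\C)\simeq K^{\cont}_{T(n)}(L_{T(n)\oplus T(n-1)}\C)$.
\end{maintheorem}

The refinement \cite[Theorem B]{Jin26} involves the internal Hom of dualizable $L_n^f\Sp$-modules. Put
\[
\Nuc_{T(n)\oplus T(n-1)}(\C):=\iHom^{\dbl}_{L_n^f\Sp}(L_{T(n)\oplus T(n-1)}\Sp,L_n^f\C).
\]

\begin{maintheorem}[Nuclear purity, Section \ref{sec:nuclear}]\label{thm:B}
For $\C$ and $n$ as above, the square
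\[\begin{tikzcd}
L_n^f\C \ar[r]\ar[d] & L_{n-2}^f\C\ar[d]\\
\Nuc_{T(n)\oplus T(n-1)}(\C)\ar[r] & L_{n-2}^f\Nuc_{T(n)\oplus T(n-1)}(\C)
\end{tikzcd}\]
is cartesian in dualizable stable categories, and $K^{\cont}_{T(n)}$ sends $\C\to\Nuc_{T(n)\oplus T(n-1)}(\C)$ to an equivalence.
\end{maintheorem}

The new ingredient is a telescopic analogue of Artin's induction theorem. Let $\V_n$ be the category of dualizable objects of $L_{T(n)}\Sp$.

\begin{maintheorem}[Swan induction, Section \ref{sec:lowering}]\label{thm:C}
Let $n\geq0$ and $A=C_p^k$ with $k\geq n+2$. The unit of $K_0(\Fun(BA,\V_n))\otimes\bbQ$ is a linear combination of classes induced from proper subgroups of $A$.
\end{maintheorem}

Its proof has two steps, both carried out modulo induced classes. First, for very large $k$, we exhibit an $A$-manifold with finitely many fixed points and a stable summand of it that is $K(n)$-acyclic. The class of the summand is zero, but it is also a positive multiple of the number of fixed points. Second, the theorem in rank $k+1$ forces the class of $L_{T(n)}\Sigma^\infty_+BC_p$ to equal $p^{k-1}$ in rank $k$. The Morava $E$-homology of $BC_p$ has rank only $p^n$, and a Schur functor turns this mismatch into the theorem in rank $k$ whenever $k-1>n$.

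\subsection*{Relation to other work}
\addcontentsline{toc}{subsection}{Relation to other work}

Swan induction for ring spectra was introduced in \cite{CMNN24}. That it bounds the height of $K$-theory is \cite[Theorem G]{CMNN24}; we include the short proof, which uses the characters of \cite{HKR00}. For Morava $E$-theory at $p=2$ and for $KU$, Swan induction is \cite[Theorem E]{CMNN24}, and the case of Morava $E$-theory at odd primes is conjectured there. Theorem \ref{thm:C} gives the case $C_p^{n+2}$ of that conjecture (Remark \ref{rem:En}). To our knowledge, Theorem \ref{thm:C} and the downward induction on the rank are new.

The tools of Section \ref{sec:swan} are old. Cutting out $K(n)$-acyclic summands by idempotents of symmetric groups is an idea of Jeff Smith \cite[Appendix C]{Rav92}, which Kuhn--Lloyd \cite{KL20} applied to fixed point problems. Our manifold is modeled on the homogeneous spaces of Mitchell \cite{Mit85}, and the use of an extraspecial group was suggested by the fixed point computations of Arone--Lesh \cite{AL20}. Lemma \ref{lem:rank} is a quantitative form of Ravenel's finiteness argument \cite{Rav82}. Lemma \ref{lem:schur} adapts Dold's treatment of polynomial functors on $K_0$ \cite{Dol72}.

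For the heights above $n$ we keep the strategy of \cite{LMMT24}: truncate, apply Land--Tamme excision, and pass to the $S_\bullet$-construction. That paper appeals to the Bousfield--Kuhn functor and to Bousfield's work on telescopic homotopy theory of spaces \cite{Bou01}. Section \ref{sec:acyclic} replaces both by Lemma \ref{lem:loops}, whose proof borrows an idea of Ando--Hopkins--Rezk about spectra of units \cite[Theorem 4.11]{AHR10}; see also \cite{BCSY22}.

The passage to dualizable categories is formal, as it is in \cite{Jin26} and \cite[Section 5.1]{BM26b}. For Theorem \ref{thm:B}, Jin uses the completion theory of Efimov, Ramzi and Zhou. We prove the two facts needed from it directly.

\subsection*{Outline}
\addcontentsline{toc}{subsection}{Outline}

Section \ref{sec:swan} proves Theorem \ref{thm:C} and involves no higher $K$-theory. Section \ref{sec:vanishing} proves the two vanishing statements for small categories. Section \ref{sec:final} deduces Theorems \ref{thm:A} and \ref{thm:B}.

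\subsection*{Notation and conventions}
\addcontentsline{toc}{subsection}{Notation and conventions}

\begin{enumerate}
\item Categories are $\infty$-categories, rings are $\bbE_1$-rings, and $p$ is a fixed prime. We write $K$ for nonconnective $K$-theory and $K^{\cont}_{T(n)}$ for $L_{T(n)}K^{\cont}$.
\item Set $F(0)=\bbS$ and $v_0=p$. Inductively, let $F(i+1)=F(i)/v_i$ and choose a $v_{i+1}$-self map of it, denoted $v_{i+1}$. Put $T(i)=F(i)[v_i^{-1}]$. For $i\geq1$, bounded above spectra are $T(i)$-acyclic. The localization $L_n^f=L_{T(0)\oplus\cdots\oplus T(n)}$ is smashing, and its acyclic objects are generated by $F(n+1)$. We set $L_{-1}^f=0$.
\item We write $\Prd$ for the category of dualizable stable categories and \emph{internal left adjoints}, that is, functors with a colimit preserving right adjoint. A sequence in $\Prd$ is \emph{short exact} if it is a fiber and cofiber sequence in $\PrL$. By \cite{Efi24}, the functor $K^{\cont}$ takes short exact sequences to fiber sequences and equals $K(\D^\omega)$ on compactly generated $\D$. Moreover, every $\C\in\Prd$ begins a short exact sequence whose other two terms are compactly generated. The internal Hom in Theorem \ref{thm:B} exists by \cite{Ram24}; we use only its universal property.
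\end{enumerate}

\smallskip
Besides these foundations and classical facts, we use four theorems. In the first three, $n\geq1$.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item\label{in:HS} A $K(n)$-acyclic ring is $T(n)$-acyclic. This is a form of the nilpotence theorem \cite[Theorem 3]{HS98}; see \cite[Lemma 2.3]{LMMT24}.
\item\label{in:Kuhn} For a finite group $G$, the norm $Z_{hG}\to Z^{hG}$ in $L_{T(n)}\Sp$ is an equivalence \cite{Kuh04}. A short proof, from the Bousfield--Kuhn functor and the Kahn--Priddy theorem, is in \cite{CM17}.
\item\label{in:May} A rationally trivial $\bbE_\infty$-ring is $K(n)$-acyclic \cite[Proposition 4.2]{MNN15}.
\item\label{in:LT} Let $B_0=B_1\times_{B_3}B_2$ be a pullback of rings. The square factors through a square of rings in which $B_3$ is replaced by a ring $Q\to B_3$, and which $K$ sends to a pullback. Its underlying square of spectra is the canonical one with $Q\simeq B_1\otimes_{B_0}B_2$ \cite[Main Theorem]{LT19}.
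\end{enumerate}

\section{Swan induction}\label{sec:swan}

This section proves Theorem \ref{thm:C}. After some preparation we treat groups of large rank, and then descend to rank $n+2$.

\subsection{Swan rings and Smith idempotents}

\begin{definition}
Let $\V$ be a small idempotent complete stable category with a biexact symmetric monoidal structure, and let $A$ be an elementary abelian $p$-group. Write $\V^{BA}=\Fun(BA,\V)$. We let $R(A,\V)$ be the quotient of $K_0(\V^{BA})\otimes\bbQ$ by the span of the classes induced from proper subgroups.
\end{definition}

By the projection formula, $R(A,\V)$ is a commutative $\bbQ$-algebra. It is therefore zero as soon as some nonzero rational number vanishes in it. Theorem \ref{thm:C} says that $R(C_p^k,\V_n)=0$ for $k\geq n+2$.

A finite $A$-CW complex $X$ gives an object $\one[X]\in\V^{BA}$. The cells outside $X^A$ contribute induced classes, so
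\begin{equation}\label{eq:euler}
[\one[X]]=\chi(X^A)\quad\text{in }R(A,\V).
\end{equation}
If $A\times W$ acts on a set $S$, where $W$ is finite of order prime to $p$, then
\begin{equation}\label{eq:coprime}
(S/W)^A=S^A/W.
\end{equation}
Indeed, an $A$-stable $W$-orbit has cardinality prime to $p$, so it contains an $A$-fixed point.

Until the proof of Theorem \ref{thm:C} we fix $n\geq1$ and write $R(A)=R(A,\V_n)$. Tensor products and colimits are formed in $L_{T(n)}\Sp$.

\begin{lemma}\label{lem:dbl}
The category $\V_n$ is closed under homotopy orbits by finite groups. Its only $K(n)$-acyclic object is $0$.
\end{lemma}
\begin{proof}
Let $Z\in\V_n^{BG}$. By \ref{in:Kuhn}, the functor $\iHom(Z_{hG},-)\simeq(Z^\vee\otimes-)^{hG}$ preserves colimits. Since the unit generates $L_{T(n)}\Sp$, the map $(Z_{hG})^\vee\otimes-\to\iHom(Z_{hG},-)$ is an equivalence, so $Z_{hG}$ is dualizable. If $Z\in\V_n$ is $K(n)$-acyclic, then so is the $T(n)$-local ring $\End(Z)\simeq Z^\vee\otimes Z$, which then vanishes by \ref{in:HS}.
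\end{proof}

The unit of $\V_n$ is $p$-complete. Hence an action of $\Sigma_m$ on $Z\in\V_n^{BA}$ gives a ring map $\bbZ_p[\Sigma_m]\to\pi_0\End(Z)$, and each idempotent $e\in\bbZ_p[\Sigma_m]$ splits off a summand $eZ\in\V_n^{BA}$.

\begin{lemma}[Smith idempotents]\label{lem:smith}
Let $r\geq1$ and $m=(p-1)r(r+1)/2$. There is a central idempotent $e\in\bbZ_{(p)}[\Sigma_m]$ with the following properties.
\begin{enumerate}
\item It annihilates $(\bbZ_{(p)}^d)^{\otimes m}$ if and only if $d<r$.
\item It annihilates every $\bbF_p[\Sigma_m]$-module of dimension less than $(r/12)^m$.
\item There are rational numbers $a_W$, indexed by the subgroups $W\subseteq\Sigma_m$ of order prime to $p$, such that $\sum_Wa_W/|W|>0$ and
\[
[eZ]=\sum_Wa_W[Z_{hW}]\quad\text{in }R(A)
\]
for every $Z\in\V_n^{BA}$ with an action of $\Sigma_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the Young diagram with rows of lengths $(p-1)r,(p-1)(r-1),\dots,p-1$. Let $\psi$ be the corresponding irreducible character, $D$ its degree, and $e=\frac{D}{m!}\sum_\sigma\psi(\sigma)\sigma$ its central idempotent. A box with arm length $(p-1)j+b$, where $0\leq b\leq p-2$, has leg length $j$ and hook length $pj+b+1$. So all hook lengths are prime to $p$ and less than $pr$. Their product is $m!/D$, whence $e\in\bbZ_{(p)}[\Sigma_m]$ and
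\[
D\geq\frac{m!}{(pr)^m}\geq\Big(\frac{m}{3pr}\Big)^m\geq\Big(\frac r{12}\Big)^m.
\]
The diagram has $r$ rows, so (1) is Schur--Weyl duality. As $m!/D$ is prime to $p$, the algebra $e\bbF_p[\Sigma_m]$ is a matrix algebra of size $D$ \cite[\S16.4]{Ser77}. This gives (2).

The character of the projective module $e\bbZ_p[\Sigma_m]$ is rational valued, depends only on the conjugacy class of the subgroup $\langle\sigma\rangle$, and vanishes when $p$ divides the order of $\sigma$ \cite[\S16.2]{Ser77}. The permutation characters of the sets $\Sigma_m/W$, for $W$ cyclic of order prime to $p$ and taken up to conjugacy, form a triangular basis of such functions. They are the characters of the projective modules $e_W\bbZ_p[\Sigma_m]$, where $e_W$ is the averaging idempotent of $W$. Projective modules are determined by their characters \cite[\S16.1]{Ser77}, so
\[
[e\bbZ_p[\Sigma_m]]=\sum_Wa_W[e_W\bbZ_p[\Sigma_m]]\quad\text{in }K_0(\bbZ_p[\Sigma_m])\otimes\bbQ
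\]
for some $a_W\in\bbQ$. Comparing ranks gives $\sum a_W/|W|=D^2/m!$. Pushing the relation forward along $\bbZ_p[\Sigma_m]\to\pi_0\End(Z)$ gives (3), because $e_WZ\simeq Z_{hW}$.
\end{proof}

\subsection{Induction in large rank}

The dimension in Lemma \ref{lem:smith}(2) grows faster than any exponential in $m$. We play it against the following bound.

\begin{lemma}\label{lem:rank}
If $G$ is a group of order $p^j$, then $K(n)^*(BG)$ has dimension at most $(2p^n)^j$ over $K(n)^*$.
\end{lemma}
\begin{proof}
We induct on $j$. Choose a surjective character $\lambda\colon G\to\mu_p$, with kernel $H$ and Euler class $x\in K(n)^2(BG)$. Then $v_nx^{p^n}=[p](x)=0$. By the Gysin sequence, the cokernel of $x$ on $K(n)^*(BG)$ embeds in $K(n)^*(S(\lambda)_{hG})$. The circle $S(\lambda)$ has two $G$-cells, both with isotropy $H$. Hence $\dim K(n)^*(BG)\leq p^n\cdot2\dim K(n)^*(BH)$.
\end{proof}

\begin{proposition}\label{prop:large}
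There are arbitrarily large $k$ with $R(C_p^k)=0$.
\end{proposition}
\begin{proof}
Take any $r>12(2p^n)^3$, and let $m$ and $e$ be as in Lemma \ref{lem:smith}; note that $m\geq3$. We show that $R(C_p^{2m})=0$.

\emph{The manifold.} Let $U=(\bbC^p)^{\otimes m}$, of dimension $q=p^m$. Let $s$ be the cyclic shift of $\bbC^p$ and let $t=\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$, where $\zeta$ is a primitive $p$-th root of unity. The operators
\[
\zeta^c\cdot s^{a_1}t^{b_1}\otimes\cdots\otimes s^{a_m}t^{b_m}
\]
form a group $G$ of order $p^{2m+1}$ that acts irreducibly on $U$, and $A:=G/\mu_p$ is isomorphic to $C_p^{2m}$. Since $s^p=t^p=1$ and $m\geq2$, we have $G\subseteq SU(U)$.

For $\sigma\in\Sigma_m$, let $\pi_\sigma$ be the operator permuting the tensor factors. The homomorphism $\sigma\mapsto\det(\pi_\sigma)\pi_\sigma$ lands in $SU(U)$. For odd $p$ this holds because $q$ is odd, and for $p=2$ because $\det(\pi_\sigma)=1$ when $m\geq3$. The group $\Sigma_m$ normalizes $G$ and acts faithfully on $A$, on which $G$ acts trivially by conjugation. So we get a subgroup $G\rtimes\Sigma_m\subseteq SU(U)$.

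Put $X=G\backslash SU(U)$. Left translation gives a free action of $\Sigma_m$ on $X$. Right translation by $G$ commutes with it and factors through $A$. A coset $Gx$ is fixed by $A$ exactly when $x$ normalizes $G$. The normalizer of $G$ in $SU(U)$ is finite, since the centralizer consists of scalars. Thus $X^A$ is finite and nonempty.

\emph{The summand $e\one[X]$ is zero.} By Lemma \ref{lem:rank}, each $\bbF_p[\Sigma_m]$-module $K(n)^i(BG)$ has dimension at most $(2p^n)^{2m+1}<(r/12)^m$. So $e$ annihilates $K(n)^*(BG)$.

Let $Y_j$ be the space of orthonormal $j$-frames in $U$, so that $Y_0$ is a point and $Y_{q-1}\cong SU(U)$. The map $Y_{j+1}\to Y_j$ is the sphere bundle of a $(G\rtimes\Sigma_m)$-equivariant complex vector bundle. Hence the Gysin sequence
\[
K(n)^*((Y_j)_{hG})\to K(n)^*((Y_{j+1})_{hG})\to K(n)^{*+1-2(q-j)}((Y_j)_{hG})
\]
is an exact sequence of $\Sigma_m$-modules. By induction on $j$, the idempotent $e$ annihilates $K(n)^*((Y_{q-1})_{hG})=K(n)^*(X)$. Lemma \ref{lem:dbl} now gives $e\one[X]\simeq0$.

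\emph{Its class is a positive number.} For $W\subseteq\Sigma_m$ of order prime to $p$, the quotient $W\backslash X$ is a closed smooth $A$-manifold, hence a finite $A$-CW complex \cite{Ill78}. By \eqref{eq:coprime} it has $|X^A|/|W|$ fixed points. So Lemma \ref{lem:smith}(3) and \eqref{eq:euler} give
\[
0=[e\one[X]]=\sum_Wa_W[\one[W\backslash X]]=|X^A|\sum_W\frac{a_W}{|W|}
\]
in $R(A)$. The right side is a positive rational number, so $R(A)=0$.
\end{proof}

\subsection{Lowering the rank}\label{sec:lowering}

\begin{lemma}\label{lem:schur}
Let $m$ and $e$ be as in Lemma \ref{lem:smith}. For $Z\in\V_n^{BA}$, the class $[eZ^{\otimes m}]\in R(A)$ depends only on the class $[Z]\in R(A)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:smith}(3), it suffices to treat $f(Z):=[(Z^{\otimes m})_{hW}]\in R(A)$, where $W\subseteq\Sigma_m$ has order prime to $p$. This function has three properties.
\begin{enumerate}[label=\textup{(\alph*)}]
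\item For a cofiber sequence $Z'\to Z\to Z''$ and any $Y$, we have $f(Y\oplus Z)=f(Y\oplus Z'\oplus Z'')$. Indeed, the two-step filtration $Y\oplus Z'\to Y\oplus Z$ induces a finite $\Sigma_m$-equivariant filtration of $(Y\oplus Z)^{\otimes m}$ with associated graded $(Y\oplus Z'\oplus Z'')^{\otimes m}$.
\item For $H\subsetneq A$, we have $f(Y\oplus\ind_H^AZ)=f(Y)$. Indeed, $Y\oplus\ind_H^AZ$ is the sum of an $A$-equivariant family indexed by $S=\{*\}\sqcup A/H$. So the $W$-orbits of its $m$-th power form the sum of an $A$-equivariant family indexed by $S^m/W$. By \eqref{eq:coprime} the only fixed index is $(*,\dots,*)$. It contributes $f(Y)$, and the other $A$-orbits contribute induced classes.
\item The function $a\mapsto f(Z^{\oplus a})$ is a polynomial with coefficients in $R(A)$. Indeed, the summands of $(Z^{\oplus a})^{\otimes m}$ are indexed by maps $\{1,\dots,m\}\to\{1,\dots,a\}$. Sorting these by their images gives $f(Z^{\oplus a})=\sum_{j\leq m}\binom ajc_j$, with $c_j$ independent of $a$.
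\end{enumerate}
Write $Z\sim Z'$ if $f(Y\oplus Z)=f(Y\oplus Z')$ for all $Y$. The equivalence classes form a monoid under direct sum. By (a) this monoid is a quotient group of $K_0(\V_n^{BA})$, and by (b) the induced classes vanish in it. If $[Z]=[Z']$ in $R(A)$, it follows that $Z^{\oplus N}\sim Z'^{\oplus N}$ for some $N\geq1$. The polynomials $f(Z^{\oplus a})$ and $f(Z'^{\oplus a})$ then agree at all positive multiples of $N$, so they agree at $a=1$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $k\geq n+2$ and $R(C_p^{k+1})=0$, then $R(C_p^k)=0$.
\end{proposition}
\begin{proof}
Let $A=C_p^k$. The maximal subgroups of $A\times C_p$ are the groups $H\times C_p$ with $H$ maximal in $A$, and the graphs $\Gamma_\alpha$ of the $p^k$ homomorphisms $\alpha\colon A\to C_p$. Let $R'$ be the quotient of $K_0(\V_n^{B(A\times C_p)})\otimes\bbQ$ by the classes induced from subgroups of the first kind. By hypothesis, $R'$ is spanned by classes induced from graphs.

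Put $u_\alpha=[\one[(A\times C_p)/\Gamma_\alpha]]$, and let $y$ be induced from $\Gamma_\beta$. By the projection formula, $u_\beta y=py$. For $\alpha\neq\beta$, the product $u_\alpha y$ is induced from $\Gamma_\alpha\cap\Gamma_\beta\subseteq\ker(\alpha-\beta)\times C_p$, so it vanishes in $R'$. As such $y$ span $R'$, we conclude that
\[
\sum_\alpha u_\alpha=p\quad\text{in }R'.
\]
By Lemma \ref{lem:dbl}, taking $C_p$-orbits is an exact functor $\V_n^{B(A\times C_p)}\to\V_n^{BA}$. It commutes with induction, so it defines a linear map $R'\to R(A)$. This map sends each $u_\alpha$ to $1$, and it sends $1$ to the class of $V:=\one[BC_p]$ with the trivial action. Therefore
\[
[V]=p^{k-1}\quad\text{in }R(A).
\]
Now take $r=p^n+1$ in Lemma \ref{lem:smith}. By Lemma \ref{lem:schur},
\[
[eV^{\otimes m}]=[e(\one^{\oplus p^{k-1}})^{\otimes m}]\quad\text{in }R(A).
\]
Since $p^{k-1}\geq r$, the right side is a positive integer by Lemma \ref{lem:smith}(1). On the other hand, the symmetric monoidal functor $L_{K(n)}(E_n\otimes-)$ sends $V$ to the free module $E_n^{\oplus p^n}$, so it kills $eV^{\otimes m}$ by the same statement. Thus $eV^{\otimes m}$ is $K(n)$-acyclic, and it is zero by Lemma \ref{lem:dbl}. Hence $R(A)=0$.
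\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $n\geq1$, use Propositions \ref{prop:large} and \ref{prop:lower} and downward induction on $k$.

For $n=0$, the prime $p$ is invertible in $\V_0$. Let $e_H\in\bbZ[1/p][A]$ be the averaging idempotent of a subgroup $H$. The elements $e_A$ and $e_H-e_A$, for $H$ of index $p$, are orthogonal idempotents with sum $1$, as one checks on complex characters. Since $e_H\one[A]\simeq\one[A/H]$, we get
\[
0=[\one[A]]=1+\sum_H\big([\one[A/H]]-1\big)=1-\frac{p^k-1}{p-1}
\]
in $R(A,\V_0)$. The last number is nonzero for $k\geq2$.
\end{proof}

\begin{remark}\label{rem:En}
For $n\geq1$, the functor $L_{K(n)}(E_n\otimes-)$ takes $\V_n$ to perfect $E_n$-modules \cite[Theorem 8.6]{HS99}. So Theorem \ref{thm:C} gives $R(C_p^{n+2},\Perf(E_n))=0$ at every prime. We do not use this below.
\end{remark}

\section{Chromatic vanishing}\label{sec:vanishing}

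Here we prove the two vanishing statements for small categories. The one for low heights follows from Theorem \ref{thm:C} by character theory. The one for high heights does not depend on Theorem \ref{thm:C}.

\subsection{Low heights}

\begin{proposition}[{cf.\ \cite[Theorem G]{CMNN24}}]\label{prop:char}
If $n\geq1$ and $R(C_p^n,\V)=0$, then $K(\V)$ is $T(n)$-acyclic.
\end{proposition}
\begin{proof}
Let $A=C_p^n$ and $E=E_n$, and consider the $\bbE_\infty$-ring $\Lambda=L_{K(n)}(E\otimes K(\V))$. It is enough to show that $\Lambda\otimes\bbQ\simeq0$. For then $\Lambda\simeq0$ by \ref{in:May}, so $K(\V)$ is $K(n)$-acyclic, and \ref{in:HS} applies.

Suppose instead that $\pi_0\Lambda$ maps to an algebraically closed field $\Omega$ of characteristic $0$. Recall from \cite[Section 5]{HKR00} that $\bbG[p]=\Spec E^0(BC_p)$ is a finite flat group scheme of rank $p^n$ killed by $p$, and that $\Spec E^0(BA)=\Hom(A^*,\bbG[p])$, where $A^*$ is the character group. Over $\Omega$ this group scheme is constant, so we may choose an isomorphism $A^*\cong\bbG[p](\Omega)$. It defines a ring map $E^0(BA)\to\Omega$ that is nonzero on the Euler class $x_\lambda$ of every nontrivial $\lambda\in A^*$. Since $L_{K(n)}(E\otimes\Sigma^\infty_+BA)$ is a finite sum of copies of $E$, we obtain a ring map
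\[
\theta\colon K_0(\V^{BA})\to K(\V)^0(BA)\to\Lambda^0(BA)\cong\pi_0\Lambda\otimes_{E^0}E^0(BA)\to\Omega.
\]
Here the first arrow sends an object to the composite $BA\to\V^\simeq\to\Omega^\infty K(\V)$.

Let $H=\ker\lambda$ be a maximal subgroup and $u=[\one[A/H]]$. The unit $\bbS\to K(\V)$ is induced by the functor $S\mapsto\one[S]$ on finite sets, so the image of $u$ in $\Lambda^0(BA)$ is the transfer $\tr_H^A(1)$. As $x_\lambda$ restricts to zero on $H$, we have $x_\lambda\tr_H^A(1)=0$, and so $\theta(u)=0$. A class $y$ induced from $H$ satisfies $uy=py$, so $\theta(y)=0$ as well. Thus $\theta$ factors through the zero ring $R(A,\V)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:low}
Let $n\geq1$. The spectra $K(\V_i)$ for $0\leq i\leq n-2$, and the spectrum $K(\bbF_p)$, are $T(n)$-acyclic.
\end{corollary}
\begin{proof}
For $\V_i$, apply Theorem \ref{thm:C} and Proposition \ref{prop:char}. For $\bbF_p$, where the result is Quillen's, note that the induced module $\bbF_p[C_p^n]$ is an iterated extension of $p^n$ trivial modules. So $p^n=0$ in $R(C_p^n,\Perf(\bbF_p))$, and Proposition \ref{prop:char} applies again.
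\end{proof}

\subsection{High heights}\label{sec:acyclic}

Fix $n\geq1$.

\begin{theorem}[{\cite{LMMT24}}]\label{thm:high}
Let $\D$ be a small idempotent complete stable category whose mapping spectra are $L_n^f$-acyclic. Then $K(\D)$ is $T(n)$-acyclic.
\end{theorem}

We treat infinite loop spaces first, and then connective rings.

\begin{lemma}\label{lem:loops}
There is an integer $t\geq1$ such that $\Omega^\infty Z\to*$ is a $T(n)$-homology equivalence for every $t$-connective $L_n^f$-acyclic spectrum $Z$.
\end{lemma}
\begin{proof}
Choose $t\geq1$ and a connected finite pointed complex $P$ with $\Sigma^\infty P\simeq\Sigma^tF(n+1)^\vee$. Given $Z$, let $B$ be the $\bbE_\infty$-ring $L_{T(n)}\Sigma^\infty_+\Omega^\infty Z$. Put $g=\mathrm{gl}_1B$ and $c=\fib(g\to L_n^fg)$.

The base point components of $\Omega^\infty g$ and $\Omega^\infty B$ are equivalent, and $\Sigma^\infty P$ is $T(n)$-acyclic. Hence $\Map(\Sigma^\infty P,g)\simeq\Map(\Sigma^\infty P,B)\simeq*$. So $F(n+1)\otimes c\simeq F(n+1)\otimes g$ has no homotopy in degrees $\geq t$.

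Suppose that $0\leq i\leq n$ and that $F(i+1)\otimes c$ has no homotopy in degrees $\geq t$. Then $v_i$ acts injectively on $\pi_{\geq t}(F(i)\otimes c)$. It also acts locally nilpotently, because $T(i)\otimes c\simeq0$. So these groups vanish. Descending to $i=0$ gives $\pi_{\geq t}c=0$, and therefore
\[
\Map_{\bbE_\infty}(B,B)\simeq\Map(Z,g)\simeq\Map(Z,c)\simeq*.
\]
In particular the identity of $B$ is homotopic to the composite $B\to L_{T(n)}\bbS\to B$ of the augmentation and the unit. So the augmentation is an equivalence.
\end{proof}

For a small additive category $\mathcal{A}$, let $K^\oplus(\mathcal{A})$ be the connective spectrum obtained by group completing $\mathcal{A}^\simeq$. Thus
\begin{equation}\label{eq:bar}
K^\oplus(\mathcal{A})\simeq\colim_j\Sigma^{-j}\Sigma^\infty\mathrm{B}^j(\mathcal{A}^\simeq),
\end{equation}
where $\mathrm{B}$ is the bar construction. For a connective ring $B$, we have the usual description $\tau_{\geq0}K(B)\simeq K^\oplus(\Proj(B))$ in terms of finitely generated projective modules. Passing to connective covers does not change $T(n)$-homology.

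\begin{proposition}\label{prop:connective}
If $B$ is a connective $L_n^f$-acyclic ring, then $K(B)$ is $T(n)$-acyclic.
\end{proposition}
\begin{proof}
Call such rings \emph{admissible}. A connective ring that receives a map from an admissible ring is admissible. For $j\geq1$, consider the statement
\begin{center}
$(*_j)$\quad $K(B)\to K(\tau_{<j}B)$ is a $T(n)$-equivalence for every admissible $B$.
\end{center}

We first prove $(*_t)$, with $t$ as in Lemma \ref{lem:loops}. Note that $T(n)$-homology equivalences of spaces are closed under finite products and colimits, hence under bar constructions. The map $\Proj(B)^\simeq\to\Proj(\tau_{<t}B)^\simeq$ is bijective on components. Its fiber through a module $P$ is the bar construction of a group with underlying space $\Omega^\infty\tau_{\geq t}\End(P)$. The spectrum $\tau_{\geq t}\End(P)$ is a retract of a finite sum of copies of the $B$-module $\tau_{\geq t}B$, so it is $L_n^f$-acyclic. By Lemma \ref{lem:loops}, all fibers have the $T(n)$-homology of a point. So the map is a $T(n)$-homology equivalence, and \eqref{eq:bar} gives $(*_t)$.

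Next assume $(*_j)$, and let $B'\to B$ be a square-zero extension of admissible rings whose fiber $J$ is $(j-1)$-connective. We claim that $K(B')\to K(B)$ is a $T(n)$-equivalence. Apply \ref{in:LT} to $B'\simeq B\times_{B\oplus\Sigma J}B$ to get an admissible ring $Q\simeq B\otimes_{B'}B$. Both maps $B\to Q$ are split by $Q\to B\oplus\Sigma J\to B$. Their cofibers $\Sigma J\otimes_{B'}B$ and $B\otimes_{B'}\Sigma J$ are $j$-connective, so both maps are equivalences on $\tau_{<j}$. By $(*_j)$ they induce $T(n)$-equivalences on $K$-theory, and the pullback square of \ref{in:LT} proves the claim.

For $j\geq2$, the claim applies to $\tau_{<j}B\to\tau_{<j-1}B$, which is a square-zero extension \cite[Section 7.4.1]{HA}. So $(*_j)$ implies $(*_{j-1})$, and $(*_1)$ holds. For $j=1$, the claim applies to surjections of discrete rings with square-zero kernel. As $p$ is nilpotent in $\pi_0B$, the map from $\pi_0B$ to its ordinary quotient $\pi_0B/p$ is a finite composite of these. Hence $K(B)\to K(\pi_0B/p)$ is a $T(n)$-equivalence. Its target is a $K(\bbF_p)$-module, so it is $T(n)$-acyclic by Corollary \ref{cor:low}.
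\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
For $x\in\D$, the retracts of finite sums of copies of $x$ span an additive subcategory equivalent to $\Proj(\tau_{\geq0}\End(x))$, and $\D$ is the filtered union of these. The ring $\tau_{\geq0}\End(x)$ is $L_n^f$-acyclic, since connective covers commute with inverting $p$ and preserve $T(i)$-homology for $i\geq1$. So $K^\oplus(\D)$ is $T(n)$-acyclic by Proposition \ref{prop:connective}.

The same applies to each term of Waldhausen's construction $S_\bullet\D$, whose mapping spectra are finite limits of those of $\D$. Group completion commutes with geometric realization, so $\Sigma\tau_{\geq0}K(\D)\simeq|K^\oplus(S_\bullet\D)|$ is $T(n)$-acyclic.
\end{proof}

\section{Chromatic purity}\label{sec:final}

It remains to pass to dualizable categories and their completions.

\subsection{Chromatic layers and purity}\label{sec:purity}

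For $n\geq0$ and $1\leq\ell\leq n+1$, put
\[
C_n^f=\fib(\bbS\to L_n^f\bbS),\qquad M_n^{\ell,f}=\fib(L_n^f\bbS\to L_{n-\ell}^f\bbS).
\]
Let $N$ be one of $C_n^f$, $L_n^f\bbS$ and $M_n^{\ell,f}$. For $\C\in\Prd$, we write $N\C\simeq N\Sp\otimes\C$ for the essential image of $N\otimes-$ on $\C$. The category $N\Sp$ has the compact generator $F(n+1)$, $L_n^f\bbS$ or $L_n^fF(n-\ell+1)$, respectively. Tensoring with a dualizable category preserves limits and colimits in $\PrL$, so it preserves short exact sequences. Thus $\C\mapsto N\C$ preserves short exact sequences and compact generation, and there are short exact sequences
\begin{equation}\label{eq:layers}
C_n^f\C\to\C\to L_n^f\C,\qquad M_n^{\ell,f}\C\to L_n^f\C\to L_{n-\ell}^f\C.
\end{equation}
The next identification is standard.

\begin{lemma}\label{lem:layer}
For $T=T(n)\oplus\cdots\oplus T(n-\ell+1)$, there is an equivalence $M_n^{\ell,f}\C\simeq L_T\C$.
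\end{lemma}
\begin{proof}
Write $M=M_n^{\ell,f}$. The functor $M\otimes-\colon\C\to M\C$ is the composite of $L_n^f$ and the colimit preserving right adjoint of $M\C\subseteq L_n^f\C$. Both are Bousfield localizations, so it suffices to show that $M$ and $T$ kill the same objects. One direction follows from $T\otimes M\simeq T$. For the other, the fiber of $F(i)\to T(i)$ lies in the localizing subcategory generated by $F(i+1)$. By downward induction from $L_n^fF(n+1)\simeq0$, the spectrum $L_n^fF(n-\ell+1)$ lies in the localizing subcategory generated by $T$. Hence so does $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We claim that $K^{\cont}_{T(n)}$ vanishes on $C_n^f\C$, and on $M_i^{1,f}\C$ for $0\leq i\leq n-2$. Resolving $\C$ by a short exact sequence, we may assume that it is compactly generated.

For compact objects $x,y$ of $C_n^f\C$, the mapping spectrum satisfies $L_n^f\bbS\otimes\hom(x,y)\simeq\hom(x,L_n^f\bbS\otimes y)\simeq0$. So Theorem \ref{thm:high} gives the first vanishing.

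By Lemma \ref{lem:layer}, the compactly generated category $M_i^{1,f}\C\simeq L_{T(i)}\Sp\otimes\C$ is a module over $L_{T(i)}\Sp$. Tensoring with a dualizable object preserves compact objects, so $K^{\cont}(M_i^{1,f}\C)$ is a $K(\V_i)$-module. Corollary \ref{cor:low} gives the second vanishing.

Now let $\C$ be arbitrary. The second sequence of \eqref{eq:layers} with $\ell=1$ shows inductively that $K^{\cont}_{T(n)}(L_i^f\C)\simeq0$ for $-1\leq i\leq n-2$. The two sequences of \eqref{eq:layers}, now with $\ell=2$, give the two displayed equivalences of the theorem. The last assertion follows from Lemma \ref{lem:layer}.
\end{proof}

\subsection{Nuclear purity}\label{sec:nuclear}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $M=M_n^{2,f}$ and $L=L_{n-2}^f$, and identify $L_{T(n)\oplus T(n-1)}\Sp$ with $\I=M\Sp$ by Lemma \ref{lem:layer}. Put $\X=L_n^f\C$ and $\Y=\iHom^{\dbl}_{L_n^f\Sp}(\I,\X)$. The completion map $\eta\colon\X\to\Y$ is restriction along the inclusion $\I\to L_n^f\Sp$.

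This inclusion becomes an equivalence after tensoring with $\I$. So, on dualizable $L_n^f\Sp$-modules, $\I\otimes-$ is right adjoint to the inclusion of those $\cT$ for which $\I\otimes\cT\to\cT$ is an equivalence; this is the dual of \cite[Proposition 4.8.2.4]{HA}. For such $\cT$, the map
\[
\eta_*\colon\Map(\cT,\X)\to\Map(\cT,\Y)\simeq\Map(\I\otimes\cT,\X)
\]
is an equivalence. By the Yoneda lemma, $\eta$ restricts to an equivalence $M\X\simeq M\Y$. Theorem \ref{thm:A}, applied to $\C$ and to $\Y$, shows that $K^{\cont}_{T(n)}$ inverts $\C\to\X\to\Y$.

For the square, form $\cP=\Y\times_{L\Y}L\X$ in $\PrL$. Let $g\colon\cT\to\cP$ be any functor in $\PrL$, with components $g_1$, $g_2$, $g_3$ in $\Y$, $L\X$, $L\Y$. Its right adjoint is
\[
g^R(y,x)\simeq g_1^R(y)\times_{g_3^R(Ly)}g_2^R(x).
\]
So $g$ is an internal left adjoint whenever its components are. It therefore suffices to show that the comparison functor $\Phi\colon\X\to\cP$ is an equivalence.

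By what we just saw, $\Phi$ and $\Phi^R$ both preserve colimits, so they commute with tensoring by spectra. They thus restrict to adjunctions
\[
M\X\rightleftarrows M\cP\simeq M\Y,\qquad L\X\rightleftarrows L\cP\simeq L\X,
\]
and both of these are equivalences. Every object $z$ of $\X$ or $\cP$ sits in a cofiber sequence $M\otimes z\to z\to Lz$. Hence the unit and counit of $\Phi\dashv\Phi^R$ are equivalences on all objects.
\end{proof}

\end{document}
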